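\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}_\vartheta}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[A short proof of the nonlocal Young's law]{A short proof of the nonlocal Young's law for anisotropic kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of the nonlocal Young's law of De Luca, Dipierro and Valdinoci for two anisotropic kernels with exponents $s_1,s_2\in(0,1)$. We rescale the Euler-Lagrange equation around points of the interface, by their distance from the wall, and add the contributions of opposite points. Dominated convergence then treats all exponents and all angles at once, including $0$ and $\pi$.

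The proof needs no smoothness of the kernels. It also shows that there are no regular contact points when $s_1<s_2$ and the relative adhesion coefficient is nonzero.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

A liquid at rest meets the wall of its container at an angle $\vartheta$, which the classical Young's law ties to the relative adhesion coefficient $\sigma$ through $\cos(\pi-\vartheta)=\sigma$. Maggi and Valdinoci~\cite{MV17} replaced surface tension by long-range interactions of the type introduced in~\cite{CRS10}, and found that the contact angle is then dictated by the interior Euler-Lagrange equation. The asymptotics of this angle were computed in~\cite{DMV17}, and minimizing cones were studied in~\cite{DMV22}. See~\cite{Val24} for a survey.

De Luca, Dipierro and Valdinoci~\cite{DDV24} established a Young's law for two anisotropic kernels of possibly different orders, one for the liquid-air interaction and one for the liquid-solid interaction. Most of the work in their proof goes into the degenerate angles $0$ and $\pi$ and into a cancellation property of anisotropic kernels on thin wedges.

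The purpose of this paper is to prove their law by an argument in which the degenerate angles need no separate treatment. No result from the papers above is used. Statement numbers for~\cite{DDV24} refer to its arXiv version.

\subsection{Interaction kernels}

Let $n\ge2$, $s_1,s_2\in(0,1)$ and $\lambda\ge1$. Throughout, $K_1$ and $K_2$ are even measurable functions such that, for all $\zeta\in\R^n\setminus\{0\}$ and $j\in\{1,2\}$,
\begin{equation}\label{kernels}
0\le K_j(\zeta)\le\frac{\lambda}{|\zeta|^{n+s_j}},\qquad
K_j^*(\zeta):=\lim_{r\to0^+}r^{n+s_j}K_j(r\zeta)\ \text{ exists and is positive.}
\end{equation}
Thus $K_j^*$ is even, homogeneous of degree $-n-s_j$, and obeys the same upper bound. The kernels in~\cite{DDV24} satisfy~\eqref{kernels}, together with smoothness assumptions and lower bounds that we shall not need.

We fix a bounded open set $\Omega\subset\R^n$ with $C^1$ boundary, $g\in C(\overline\Omega)$ and $\sigma\in\R$. The energy of a measurable set $E\subseteq\Omega$ is
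\[
\mathcal C(E):=\int_E\int_{\Omega\setminus E}K_1(x-y)\,dy\,dx
+\sigma\int_E\int_{\Omega^c}K_2(x-y)\,dy\,dx+\int_Eg(x)\,dx.
\]
The last two terms are always finite. We call $E$ a (volume-constrained) \emph{critical set} if $\mathcal C(E)<+\infty$ and $\frac{d}{dt}\big|_{t=0}\mathcal C(f_t(E))=0$ for every smooth family of diffeomorphisms $f_t$ such that $f_0=\mathrm{Id}$, $f_t-\mathrm{Id}$ has compact support, $f_t(\Omega)=\Omega$ and $|f_t(E)|=|E|$.

\subsection{Preliminary results: regular points and Euler-Lagrange equation}

As in~\cite{MV17}, $\partial E$ is the set of points $x$ with $0<|E\cap B_r(x)|<|B_r|$ for all $r>0$. After modifying $E$ on a null set, the function
\[
u_E:=\chi_{\Omega\setminus E}-\chi_E
\]
is locally constant in $\Omega\setminus\partial E$. Note that $u_E=0$ outside $\Omega$.

We write $x_0\in\Reg_E$ if $x_0\in\overline{\Omega\cap\partial E}$ and there are an open ball $B$ centered at $x_0$, an exponent $\alpha\in(s_1,1)$ and a function $\Phi\in C^{1,\alpha}(B)$ such that
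\begin{equation}\label{reg}
|\nabla\Phi|\ge1\ \text{ in }B\qquad\text{and}\qquad\Omega\cap\partial E\cap B\subseteq\{\Phi=0\}.
\end{equation}
In~\cite{MV17,DDV24} the interface near a regular point is a $C^{1,\alpha}$ hypersurface, possibly with boundary. Such a hypersurface extends across its boundary, so~\eqref{reg} covers all those points.

The $K$-mean curvature of a set $F$ at $x\in\partial F$ is
\[
\mathbf H^K_{\partial F}(x):=\mathrm{p.v.}\int_{\R^n}K(x-y)\big(\chi_{F^c}(y)-\chi_F(y)\big)\,dy.
\]
For $x\in\Omega\cap\Reg_E$ we set
\[
\M_E(x):=\mathbf H^{K_1}_{\partial E}(x)-\int_{\Omega^c}K_1(x-y)\,dy
=\mathrm{p.v.}\int_{\R^n}K_1(z)\,u_E(x+z)\,dz.
\]
The principal value exists by Lemma~\ref{pairs} below.

\begin{prop}[Euler-Lagrange equation]\label{EL}
If $E$ is a critical set, then there is $c\in\R$ such that
\begin{equation}\label{ELeq}
\M_E(x)+\sigma\int_{\Omega^c}K_2(x-y)\,dy+g(x)=c\qquad\text{for all }x\in\Omega\cap\Reg_E.
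\end{equation}
\end{prop}

For smooth kernels this is proved in~\cite[Theorem~1.3]{MV17} when $K_1=K_2$, and stated in~\cite[Proposition~1.2]{DDV24} in general. It is the starting point of both papers. We include a proof in Appendix~\ref{APP}.

\subsection{Main results: nonlocal Young's law}

Let $F^{x_0,r}:=(F-x_0)/r$ and $e(\beta):=\cos\beta\,e_1+\sin\beta\,e_n$. For $\beta_1\le\beta_2$ we consider the wedge
\[
J_{\beta_1,\beta_2}:=\big\{x\in\R^n:\ (x_1,x_n)=\rho(\cos\beta,\sin\beta)\text{ for some }\rho>0,\ \beta\in(\beta_1,\beta_2)\big\}.
\]
We work at a point $x_0\in\Reg_E\cap\partial\Omega$ where, for two open half-spaces $H$ and $V$,
\begin{equation}\label{blow}
\Omega^{x_0,r}\to H\quad\text{and}\quad E^{x_0,r}\to H\cap V\qquad\text{in }L^1_{\rm loc}(\R^n)\text{ as }r\to0^+.
\end{equation}
We use orthonormal coordinates in which
\begin{equation}\label{frame}
H=\{x_n>0\}\qquad\text{and}\qquad H\cap V=J_{0,\vartheta},\quad\vartheta\in[0,\pi],
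\end{equation}
and $\vartheta$ is the \emph{contact angle}. In these coordinates, let $S:=\{z_n>1\}$ and
\[
A_j:=\int_SK_j^*(z)\,dz\in(0,+\infty),\qquad
W(\vartheta):=\int_{S\cap J_{\vartheta,\pi}}K_1^*(z)\,dz-\int_{S\cap J_{0,\vartheta}}K_1^*(z)\,dz.
\]
Since $K_1^*$ is positive and integrable on $S$,
\begin{equation}\label{mono}
W\text{ is continuous and strictly decreasing on }[0,\pi],\qquad W(0)=A_1,\qquad W(\pi)=-A_1.
\end{equation}

The law in~\cite{DDV24} also involves a dual angle, which is defined by the following statement (Proposition~1.3 there).

\begin{prop}\label{dual}
Let $\vartheta\in(0,\pi)$. For $\bar\vartheta\in(0,2\pi)$, the principal value
\[
\D(\bar\vartheta):=\mathrm{p.v.}\int_{\R^n}K_1^*\big(x-e(\vartheta)\big)\big(\chi_{J_{\vartheta,\vartheta+\bar\vartheta}}(x)-\chi_{J_{0,\vartheta}}(x)\big)\,dx
\]
exists, and $\D$ is a continuous increasing bijection of $(0,2\pi)$ onto $\R$. We denote its only zero by $\widehat\vartheta$.
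\end{prop}

We first state the contact angle condition in a form that makes sense for every $\vartheta\in[0,\pi]$.

\begin{thm}\label{master}
Let $E$ be a critical set, let $x_0\in\Reg_E\cap\partial\Omega$, and assume~\eqref{blow} and~\eqref{frame}.
\begin{itemize}
\item[i)] If $s_1<s_2$, then necessarily $\sigma=0$.
\item[ii)] If $s_1>s_2$ or $\sigma=0$, then $W(\vartheta)=0$.
\item[iii)] If $s_1=s_2$, then $W(\vartheta)+\sigma A_2=0$.
\end{itemize}
\end{thm}

This yields Theorems~1.4 and~1.6 of~\cite{DDV24}, which we collect in one statement.

\begin{thm}[Nonlocal Young's law]\label{young}
Under the assumptions of Theorem~\ref{master}, the following hold.
\begin{itemize}
\item[1)] If $s_1<s_2$ and $\sigma<0$, then $\vartheta=0$.
\item[2)] If $s_1<s_2$ and $\sigma>0$, then $\vartheta=\pi$.
\item[3)] If $s_1>s_2$ or $\sigma=0$, then $\vartheta\in(0,\pi)$, $\widehat\vartheta=\pi-\vartheta$ and, for all $v\in H\cap\partial V$,
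\begin{equation}\label{Y1}
\mathbf H^{K_1^*}_{\partial(H\cap V)}(v)-\int_{H^c}K_1^*(v-y)\,dy=0.
\end{equation}
If in addition $K_1^*$ is radial, then $\vartheta=\pi/2$.
\item[4)] If $s_1=s_2$, then $\vartheta\in(0,\pi)$ if and only if
\begin{equation}\label{sharp}
|\sigma|\,A_2<A_1.
\end{equation}
In this case, for all $v\in H\cap\partial V$,
\begin{equation}\label{Y2}
\mathbf H^{K_1^*}_{\partial(H\cap V)}(v)-\int_{H^c}K_1^*(v-y)\,dy+\sigma\int_{H^c}K_2^*(v-y)\,dy=0.
\end{equation}
Condition~\eqref{sharp} holds whenever $|\sigma|K_2\le(1-\e_0)K_1$ in $B_{\e_0}\setminus\{0\}$ for some $\e_0\in(0,1)$.
\end{itemize}
\end{thm}

We keep 1) and 2) in their original form, but Theorem~\ref{master} says more: the situations they describe never occur at a regular contact point (see also Remark~\ref{nocontact}). The pointwise condition at the end of 4) is the hypothesis of~\cite[Theorem~1.6]{DDV24}.

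The unique solvability of the contact angle equation, \cite[Theorem~1.10]{DDV24}, follows as well. To state it, let
\[
\phi_j(\beta):=\int_{\R^{n-2}}K_j^*(\cos\beta,\bar y,\sin\beta)\,d\bar y,
\]
to be read as $K_j^*(\cos\beta,\sin\beta)$ if $n=2$.

\begin{thm}\label{unique}
Assume that $s_1=s_2$ or $\sigma=0$, and let $H$ and $V$ be as in~\eqref{frame} with $\vartheta\in(0,\pi)$. Then~\eqref{Y2} holds for one, or equivalently for every, $v\in H\cap\partial V$ if and only if
\begin{equation}\label{explicit}
\int_0^\vartheta\phi_1(\beta)(\sin\beta)^{s_1}\,d\beta-\int_\vartheta^\pi\phi_1(\beta)(\sin\beta)^{s_1}\,d\beta
=\sigma\int_0^\pi\phi_2(\beta)(\sin\beta)^{s_1}\,d\beta.
\end{equation}
This equation has at most one solution $\vartheta\in(0,\pi)$, and it has one exactly when
\begin{equation}\label{range}
|\sigma|\int_0^\pi\phi_2(\beta)(\sin\beta)^{s_1}\,d\beta<\int_0^\pi\phi_1(\beta)(\sin\beta)^{s_1}\,d\beta.
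\end{equation}
\end{thm}

Let us compare our proof with the earlier ones. The plan of passing to the limit in~\eqref{ELeq} along interior points $x_k\to x_0$ is due to~\cite{MV17}. There and in~\cite{DDV24}, the blow-up is centered at $x_0$, at scale $|x_k-x_0|$, and it relies on a continuity lemma for the nonlocal curvature. If $\vartheta\in\{0,\pi\}$, the interface collapses onto the wall at that scale, and three further lemmas are needed \cite[Lemmata~3.2--3.4]{DDV24}. We center the blow-up at $x_k$ and scale by the distance of $x_k$ from the wall. The wall then stays at unit distance from the singularity of the kernel, whatever the angle, and all the limits are finite.

The tools themselves have precedents. Reflection through a point of the interface is used in~\cite[Lemmata~3.2 and~5.1]{DDV24}. The second of these lemmas reduces the limit wedge to the integral that we call $W$, and its monotonicity is how uniqueness is proved there. We apply the reflection to the droplet itself, before taking the limit. Scaling by the distance from $\partial\Omega$ is used in~\cite[Lemma~1.3]{BDV25} to bound an interaction term. Appendix~\ref{APP} adapts the truncation argument of~\cite[Theorem~6.1]{FFMMM15}.

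\subsection{Organization of the paper}

Section~\ref{CANC} contains the cancellations due to the evenness of the kernels and the proof of Proposition~\ref{dual}. Theorems~\ref{master} and~\ref{young} are proved in Section~\ref{YOUNG}, and Theorem~\ref{unique} in Section~\ref{UNIQ}. Appendix~\ref{APP}, which depends only on Lemma~\ref{pairs} and its proof, establishes Proposition~\ref{EL}.

\section{Cancellation of opposite points and proof of Proposition~\ref{dual}}\label{CANC}

We begin with the droplet. The next lemma contains the only estimate needed near the singularity of the kernel.

\begin{lem}\label{pairs}
Assume~\eqref{reg}, let $\Lambda$ be the $C^{0,\alpha}$ seminorm of $\nabla\Phi$ in $B$, and let $x\in\Omega\cap\partial E\cap B$.
\begin{itemize}
\item[i)] If the segment $[x-z,x+z]$ lies in $\Omega\cap B$ and $|z\cdot\nabla\Phi(x)|>\Lambda|z|^{1+\alpha}$, then
\[
u_E(x+z)+u_E(x-z)=0.
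\]
\item[ii)] If $B_r(x)\subseteq\Omega\cap B$, then, with $C$ depending only on $n$, $s_1$, $\alpha$ and $\lambda$,
\[
\int_{B_r}K_1(z)\,\big|u_E(x+z)+u_E(x-z)\big|\,dz\le C\Lambda\,r^{\alpha-s_1}.
\]
\end{itemize}
\end{lem}

\begin{proof}
In a small cylinder around $x$, the set $\{\Phi=0\}$ is a graph. Its two sides are connected and do not meet $\partial E$, so $u_E$ is constant on each. The two constants are opposite because $x\in\partial E$.

For $z$ as in i), the derivative of $t\mapsto\Phi(x+tz)$ does not vanish on $[-1,1]$. Hence the segment crosses $\{\Phi=0\}$ at $x$ and meets it nowhere else. So $u_E$ is constant on each half of the segment, with opposite values. This proves i).

By i), the integrand in ii) vanishes at $z=t\omega$, with $|\omega|=1$, unless $|\omega\cdot\nabla\Phi(x)|\le\Lambda t^\alpha$. These directions fill a band of the unit sphere of measure at most $C\Lambda t^\alpha$. The integral is therefore at most $C\Lambda\int_0^rt^{\alpha-s_1-1}\,dt$.
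\end{proof}

Since $K_1$ is even, it follows that the principal value defining $\M_E(x)$ exists and is given by the absolutely convergent integral
\begin{equation}\label{paired}
\M_E(x)=\int_{\{z_n>0\}}K_1(z)\big(u_E(x+z)+u_E(x-z)\big)\,dz.
\end{equation}

We turn to wedges. For $\vartheta\in[0,\pi]$, the function
\[
w_\vartheta:=\chi_{J_{\vartheta,\vartheta+\pi}}-\chi_{J_{\vartheta-\pi,\vartheta}}
\]
is odd and homogeneous of degree zero, and $W(\vartheta)=\int_SK_1^*w_\vartheta$. In the setting of~\eqref{frame} we have $\chi_H-2\chi_{H\cap V}=\chi_Hw_\vartheta$ almost everywhere.

\begin{lem}\label{wedge}
Assume~\eqref{frame} with $\vartheta\in(0,\pi)$, and let $v\in H\cap\partial V$. Then
\[
\mathbf H^{K_1^*}_{\partial(H\cap V)}(v)-\int_{H^c}K_1^*(v-y)\,dy=\frac{W(\vartheta)}{v_n^{s_1}}
\qquad\text{and}\qquad
\int_{H^c}K_2^*(v-y)\,dy=\frac{A_2}{v_n^{s_2}}.
\]
In particular, $\D(\pi-\vartheta)=(\sin\vartheta)^{-s_1}W(\vartheta)$.
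\end{lem}

\begin{proof}
Here $V=J_{\vartheta-\pi,\vartheta}$, so $w_\vartheta(v+z)=w_\vartheta(z)$. The left side of the first identity is thus
\[
\mathrm{p.v.}\int_{\{z_n>-v_n\}}K_1^*(z)\,w_\vartheta(z)\,dz.
\]
The slab $\{|z_n|<v_n\}$ contributes zero, as the integrand is odd. The remaining region is $v_nS$, and homogeneity gives the first identity. The second follows from the substitution $y=v-v_nz$. For the last claim, take $v=e(\vartheta)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{dual}]
Let $\mu(F):=\int_FK_1^*(x-e(\vartheta))\,dx$. This is finite if $F$ has positive distance from $e(\vartheta)$. By homogeneity, it is infinite on the half-spaces $J_{\vartheta,\vartheta+\pi}$ and $J_{\vartheta-\pi,\vartheta}$, whose common boundary contains $e(\vartheta)$. The reflection through $e(\vartheta)$ exchanges these half-spaces and preserves $\mu$, so they cancel in the principal value. Subtracting this cancellation, we get
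\[
\D(\bar\vartheta)=\mu(J_{\vartheta-\pi,0})+
\begin{cases}
-\mu(J_{\vartheta+\bar\vartheta,\vartheta+\pi})&\text{if }\bar\vartheta\le\pi,\\
\phantom{-}\mu(J_{\vartheta+\pi,\vartheta+\bar\vartheta})&\text{if }\bar\vartheta\ge\pi.
\end{cases}
\]
All the wedges in this formula have positive distance from $e(\vartheta)$. Hence $\D$ is well defined, continuous and strictly increasing. By monotone convergence, it tends to $-\infty$ as $\bar\vartheta\searrow0$ and to $+\infty$ as $\bar\vartheta\nearrow2\pi$.
\end{proof}

\section{Blow-up at the distance from the wall and proofs of Theorems~\ref{master} and~\ref{young}}\label{YOUNG}

The following lemma is the core of the proof. It holds for every $\vartheta\in[0,\pi]$ and does not require $E$ to be critical.

\begin{lem}\label{limit}
Let $x_0\in\Reg_E\cap\partial\Omega$ and assume~\eqref{blow} and~\eqref{frame}. Let $x_k\in\Omega\cap\partial E$ converge to $x_0$. Then there are $d_k\to0^+$ such that
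\begin{equation}\label{twolimits}
d_k^{s_1}\,\M_E(x_k)\to W(\vartheta)\qquad\text{and}\qquad
d_k^{s_2}\int_{\Omega^c}K_2(x_k-y)\,dy\to A_2.
\end{equation}
\end{lem}

\begin{proof}
Let $B$, $\Phi$ and $\alpha$ be as in~\eqref{reg}. Shrinking $B$, we can write $\Omega\cap B=\{\Psi>0\}$, with $\Psi\in C^1(B)$ and $\nabla\Psi(x_0)=e_n$. For large $k$ we have $x_k\in B$, so $x_k\in\Reg_E$, and we set $d_k:=\Psi(x_k)>0$. Then $d_k\to0$ and
\begin{equation}\label{wall}
d_k^{-1}\,\Psi(x_k+d_kz)\to1+z_n\qquad\text{locally uniformly in }z\in\R^n.
\end{equation}
In particular, $B_{d_k/2}(x_k)\subseteq\Omega\cap B$ for large $k$. By~\eqref{kernels}, the rescaled kernels $K_{j,k}(z):=d_k^{n+s_j}K_j(d_kz)$ converge pointwise to $K_j^*$ and are bounded by $\lambda|z|^{-n-s_j}$, which is integrable outside $B_{1/2}$. Hence, by~\eqref{wall} and dominated convergence,
\[
d_k^{s_2}\int_{\Omega^c}K_2(x_k-y)\,dy=\int_{\R^n\setminus B_{1/2}}K_{2,k}(z)\,\chi_{\Omega^c}(x_k-d_kz)\,dz\to\int_SK_2^*(z)\,dz=A_2.
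\]

For the other limit, let $U_k(z):=u_E(x_k+d_kz)+u_E(x_k-d_kz)$. By~\eqref{paired} and Lemma~\ref{pairs}~ii) with $r=d_k/2$,
\begin{equation}\label{rescaled}
d_k^{s_1}\,\M_E(x_k)=\int_{H\setminus B_{1/2}}K_{1,k}(z)\,U_k(z)\,dz+O(d_k^\alpha).
\end{equation}
Since $|U_k|\le2$, dominated convergence gives the limit $\int_SK_1^*w_\vartheta=W(\vartheta)$ once we know that
\begin{equation}\label{pointwise}
U_k(z)\to\chi_S(z)\,w_\vartheta(z)\qquad\text{for a.e. }z\in H.
\end{equation}
To prove this, fix $z\in H$ with $z\cdot\nabla\Phi(x_0)\ne0$ and $z_n\ne1$.

If $z_n<1$, then by~\eqref{wall} the segment $[x_k-d_kz,x_k+d_kz]$ lies in $\Omega\cap B$ for large $k$. Also $|z\cdot\nabla\Phi(x_k)|>\Lambda d_k^\alpha|z|^{1+\alpha}$ for large $k$. So $U_k(z)=0$, by Lemma~\ref{pairs}~i).

If $z_n>1$, then $x_k-d_kz\notin\Omega$ for large $k$, and so $U_k(z)=u_E(x_k+d_kz)$. Choose an open ball $B'\subseteq B$ centered at $x_0$ in which $z\cdot\nabla\Psi>0$ and $z\cdot\nabla\Phi\ne0$, and choose $\tau>0$ with $x_0+\tau z\in B'$. Let $x=x_0$, or $x=x_k$ with $k$ large. Since $\Psi(x)\ge0$ and $\Phi(x)=0$, we have $\Psi>0$ and $\Phi\ne0$ on the segment $\{x+tz:0<t\le\tau\}$. This segment therefore lies in $\Omega\setminus\partial E$, and $u_E$ is constant on it. In addition, $u_E$ is constant near $x_0+\tau z$. Thus, for large $k$ and all $r\in(0,\tau]$,
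\[
U_k(z)=u_E(x_k+d_kz)=u_E(x_k+\tau z)=u_E(x_0+\tau z)=u_E(x_0+rz).
\]
By~\eqref{blow}, the functions $u_E(x_0+r\,\cdot)$ converge to $\chi_Hw_\vartheta$ in $L^1_{\rm loc}(\R^n)$, hence almost everywhere along a sequence $r\to0^+$. So the common value above is $w_\vartheta(z)$ for a.e. $z\in S$, and~\eqref{pointwise} is proved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{master}]
Since $x_0\in\overline{\Omega\cap\partial E}$, there is a sequence $x_k$ as in Lemma~\ref{limit}. Inserting~\eqref{twolimits} into~\eqref{ELeq}, we find
\[
d_k^{-s_1}\big(W(\vartheta)+o(1)\big)+\sigma\,d_k^{-s_2}\big(A_2+o(1)\big)=c-g(x_k)=O(1).
\]
If $s_1<s_2$, we multiply by $d_k^{s_2}$ and obtain $\sigma A_2=0$ in the limit, which is i). Multiplying by $d_k^{s_1}$ gives ii) and iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{young}]
By Theorem~\ref{master}~i), the cases in 1) and 2) do not occur, so these statements hold.

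In case 3) we have $W(\vartheta)=0$, so $\vartheta\in(0,\pi)$ by~\eqref{mono}. Lemma~\ref{wedge} then gives~\eqref{Y1} and $\D(\pi-\vartheta)=0$, that is, $\widehat\vartheta=\pi-\vartheta$. If $K_1^*$ is radial, the reflection $z_1\mapsto-z_1$ shows that $W(\pi/2)=0$, and so $\vartheta=\pi/2$.

In case 4) we have $W(\vartheta)=-\sigma A_2$. By~\eqref{mono}, $\vartheta\in(0,\pi)$ if and only if~\eqref{sharp} holds, and then Lemma~\ref{wedge} gives~\eqref{Y2}. Finally, if $|\sigma|K_2\le(1-\e_0)K_1$ near the origin, then $|\sigma|K_2^*\le(1-\e_0)K_1^*$, and integration over $S$ gives~\eqref{sharp}.
\end{proof}

\begin{rem}\label{nocontact}
The convergence of $E^{x_0,r}$ served only to identify the limit in~\eqref{pointwise}. Without it, \eqref{rescaled} still gives $d_k^{s_1}\M_E(x_k)=O(1)$, which is enough for Theorem~\ref{master}~i). Hence, if $s_1<s_2$ and $\sigma\ne0$, every critical set satisfies $\Reg_E\cap\partial\Omega=\varnothing$. We make no claim about contact points that are not regular.
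\end{rem}

\section{The equation for the contact angle and proof of Theorem~\ref{unique}}\label{UNIQ}

It remains to write $W$ and $A_j$ as one-dimensional integrals, which we do as in~\cite[Section~5]{DDV24}.

\begin{proof}[Proof of Theorem~\ref{unique}]
By Lemma~\ref{wedge}, the left side of~\eqref{Y2} equals $v_n^{-s_1}\big(W(\vartheta)+\sigma A_2\big)$. So~\eqref{Y2} is equivalent to $W(\vartheta)+\sigma A_2=0$, whichever $v$ is chosen. By~\eqref{mono}, this equation has at most one solution in $(0,\pi)$, and it has one exactly when $|\sigma|A_2<A_1$.

Now use polar coordinates in the $(z_1,z_n)$ plane and integrate first in the other variables. By homogeneity, for $0\le\beta_1\le\beta_2\le\pi$,
\[
\int_{S\cap J_{\beta_1,\beta_2}}K_j^*(z)\,dz
=\int_{\beta_1}^{\beta_2}\int_{1/\sin\beta}^{+\infty}\frac{\phi_j(\beta)}{\rho^{1+s_j}}\,d\rho\,d\beta
=\frac1{s_j}\int_{\beta_1}^{\beta_2}\phi_j(\beta)(\sin\beta)^{s_j}\,d\beta.
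\]
This turns the equation $W(\vartheta)+\sigma A_2=0$ into\footnote{The formula in~\cite[Lemma~5.1]{DDV24} has the opposite sign to ours. A second change of sign in the proof of Theorem~1.10 there compensates for it, and the final equation agrees with~\eqref{explicit}.}~\eqref{explicit}, and the inequality $|\sigma|A_2<A_1$ into~\eqref{range}.
\end{proof}

\appendix

\section{First variation and proof of Proposition~\ref{EL}}\label{APP}

We move the interface at two points in such a way that the volume is exactly preserved, and we differentiate the energy after truncating $K_1$.

\begin{proof}[Proof of Proposition~\ref{EL}]
Let $G(x):=\sigma\int_{\Omega^c}K_2(x-y)\,dy+g(x)$, which is continuous and integrable in $\Omega$. Given two distinct points $p_1,p_2\in\Omega\cap\Reg_E$, we must show that $\M_E+G$ takes the same value at both.

By the first paragraph of the proof of Lemma~\ref{pairs}, there are disjoint cylinders $Q_i\Subset\Omega$ centered at $p_i$ with the following property. In orthonormal coordinates depending on $i$, we have $Q_i=D_i\times(-2\delta_i,2\delta_i)$ and, up to a null set, $E\cap Q_i=\{y\in Q_i:y_n<h_i(y')\}$. Here $h_i\in C^{1,\alpha}(D_i)$ for some $\alpha\in(s_1,1)$, and $|h_i|<\delta_i/2$.

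Take $\varphi_i\in C_c^\infty(D_i)$ with $\int\varphi_1=1$ and $\int\varphi_2=-1$, and take $\eta_i\in C_c^\infty((-2\delta_i,2\delta_i))$ equal to $1$ on $[-\delta_i,\delta_i]$. Let $f_t(y):=y+t\varphi_i(y')\eta_i(y_n)e_n$ in $Q_i$, and $f_t(y):=y$ elsewhere. For small $|t|$, this is a diffeomorphism preserving $\Omega$, and $E_t:=f_t(E)$ is obtained from $E$ by replacing $h_i$ with $h_i+t\varphi_i$. In particular $|E_t|=|E|$. We write $\gamma_{i,t}(y'):=(y',h_i(y')+t\varphi_i(y'))$.

Let $\mathcal C^\e$ and $\M^\e$ be defined as $\mathcal C$ and $\M$, with $K_1$ replaced by the bounded integrable kernel $K^\e:=K_1\chi_{B_\e^c}$. The function $\M^\e_{E_t}(x)=(K^\e*u_{E_t})(x)$ is jointly continuous in $(t,x)$. Since $\mathcal C^\e$ is quadratic in the characteristic function, setting $\xi:=\chi_{E_{t+\tau}}-\chi_{E_t}$ we have
\[
\mathcal C^\e(E_{t+\tau})-\mathcal C^\e(E_t)=\int_\Omega\xi\,\big(\M^\e_{E_t}+G\big)\,dx-\iint_{\Omega\times\Omega}K^\e(x-y)\,\xi(x)\,\xi(y)\,dx\,dy.
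\]
For fixed $\e$ the last term is $O(\tau^2)$, because $\|\xi\|_{L^1}=O(|\tau|)$. Therefore
\begin{equation}\label{derivative}
\frac{d}{dt}\,\mathcal C^\e(E_t)=\sum_{i=1}^2\int_{D_i}\big(\M^\e_{E_t}+G\big)\big(\gamma_{i,t}(y')\big)\,\varphi_i(y')\,dy'.
\end{equation}

We now apply Lemma~\ref{pairs}~ii) to $E_t$, with $\Phi(y)=y_n-h_i(y')-t\varphi_i(y')$ and $r=\e$. For small $\e$ it gives
\[
\big|\M_{E_t}-\M^\e_{E_t}\big|\big(\gamma_{i,t}(y')\big)\le C\e^{\alpha-s_1},
\]
uniformly for small $|t|$ and for $y'$ in compact subsets of $D_i$. So $\M_{E_t}(\gamma_{i,t}(y'))$ is continuous in $(t,y')$, and the right side of~\eqref{derivative} converges uniformly in $t$ as $\e\to0^+$. Moreover, $\mathcal C^\e(E_t)\to\mathcal C(E_t)$ by monotone convergence, and $\mathcal C(E)$ is finite. Hence~\eqref{derivative} also holds without the superscript $\e$. At $t=0$, criticality yields
\[
\sum_{i=1}^2\int_{D_i}\big(\M_E+G\big)\big(y',h_i(y')\big)\,\varphi_i(y')\,dy'=0.
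\]
Letting $\varphi_1$ and $-\varphi_2$ be mollifiers concentrating at the centers of $D_1$ and $D_2$, we conclude that $(\M_E+G)(p_1)=(\M_E+G)(p_2)$.
\end{proof}

\begin{thebibliography}{FFMMM15}

\bibitem[BDV25]{BDV25}
M.~Badran, S.~Dipierro and E.~Valdinoci, \emph{Nonlocal free boundary minimal surfaces}, arXiv:2508.00337 (2025).

\bibitem[CRS10]{CRS10}
L.~Caffarelli, J.-M.~Roquejoffre and O.~Savin, \emph{Nonlocal minimal surfaces}, Comm. Pure Appl. Math. \textbf{63} (2010), 1111--1144.

\bibitem[DDV24]{DDV24}
A.~De Luca, S.~Dipierro and E.~Valdinoci, \emph{Nonlocal capillarity for anisotropic kernels}, Math. Ann. \textbf{388} (2024), 3785--3846; arXiv:2202.03823.

\bibitem[DMV17]{DMV17}
S.~Dipierro, F.~Maggi and E.~Valdinoci, \emph{Asymptotic expansions of the contact angle in nonlocal capillarity problems}, J. Nonlinear Sci. \textbf{27} (2017), 1531--1550.

\bibitem[DMV22]{DMV22}
S.~Dipierro, F.~Maggi and E.~Valdinoci, \emph{Minimizing cones for fractional capillarity problems}, Rev. Mat. Iberoam. \textbf{38} (2022), 635--658.

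\bibitem[FFMMM15]{FFMMM15}
A.~Figalli, N.~Fusco, F.~Maggi, V.~Millot and M.~Morini, \emph{Isoperimetry and stability properties of balls with respect to nonlocal energies}, Comm. Math. Phys. \textbf{336} (2015), 441--507.

\bibitem[MV17]{MV17}
F.~Maggi and E.~Valdinoci, \emph{Capillarity problems with nonlocal surface tension energies}, Comm. Partial Differential Equations \textbf{42} (2017), 1403--1446.

\bibitem[Val24]{Val24}
E.~Valdinoci, \emph{Towards a long-range theory of capillarity}, arXiv:2404.06705 (2024).

\end{thebibliography}

\end{document}
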